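\documentclass[10pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Qb{{\overline{\mathbb Q}}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\l{\lambda}
\def\e{\varepsilon}
\def\LL{{\mathbf L}}
\def\T{{\mathscr T}}
\def\codim{\operatorname{codim}}
\def\td{\operatorname{td}}
\def\trdeg{\operatorname{trdeg}}
\def\rk{\operatorname{rk}}
\def\cl{\operatorname{cl}}
\def\Log{\operatorname{Log}}

\begin{document}

\title[Uniform dynamics of intersections]{Local dynamics of intersections:\\ a uniform version of Arnold's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seigal and Yakovenko, extending a theorem of Arnold, proved that the finite intersection multiplicities of two germs stay bounded when one germ is moved by a finitely generated commutative group of formal self-maps. They asked for a bound in terms of the degree and the dimension when the data are polynomial.

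We show that roots of unity are the only obstruction to the existence of such a bound. For products $F_1^{n_1}\circ\cdots\circ F_r^{n_r}$ of maps that need not commute, the bound is uniform over any algebraic family, provided that the multipliers of each $F_i$ generate a group with boundedly many roots of unity. For polynomial maps with rational coefficients, or with real multipliers, it thus depends only on the dimension, the degree and $r$. The proof is unconditional but not effective.
\end{abstract}

\maketitle

\section{Uniformity of iterated intersections}

\subsection{Bounds for a single system}
Let $F:(\C^d,0)\to(\C^d,0)$ be an invertible holomorphic germ and $X,Y$ two germs of subvarieties. Following a result of Shub and Sullivan on indices of periodic points \cite{SS}, Arnold \cite{Ar} proved that the multiplicities of $F^n(X)\cap Y$ at the origin are bounded, if all of them are finite. Seigal and Yakovenko \cite[Theorem 1]{SY} replaced the iterates of $F$ by any commutative group generated by finitely many formal maps and flows, and showed that the \emph{finite} multiplicities are always bounded. The reason is that all Taylor coefficients of the group elements lie in one Noetherian ring.

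Later work enlarged the class of groups. Binyamini \cite{Bi} treated Lie groups with finitely many components. Rib\'on treated groups with finite dimensional Zariski closure, among them the virtually polycyclic ones \cite{R1}, and proved that for $d=2$ boundedness is equivalent to finite determination \cite{R2}. Lesieutre and Litt \cite{LL} considered intersections of positive dimension. In these results the group is fixed, and the bound depends on it.

\subsection{Families and roots of unity}
In \cite[\S4.4]{SY} one finds the following problem: if the maps and the varieties are algebraic of degree at most $\ell$, bound the finite multiplicities in terms of $\ell$ and $d$. Some restriction is necessary.

\begin{Ex}\label{ex:root}
Let $\zeta$ be a primitive root of unity of order $q\ge2$, $f(x)=\zeta x+x^2$, $F(x,y)=(f(x),y)$ and $X=Y=\{x=y\}$. The iterate $f^q$ has degree $2^q$, so $f^q(x)=x+cx^k+\cdots$ with $c\ne0$, $k\ge2$. It commutes with $f$, whence $\zeta^k=\zeta$. Thus $F^{-q}(X)$ meets $Y$ with a finite multiplicity $k\ge q+1$.
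\end{Ex}

Since $\zeta$ can be arbitrarily close to $1$, this also shows that the parametric statement \cite[Appendix, Theorem 4]{SY} is false as formulated in the arXiv version. The Noetherian argument breaks down because the coefficients of $F^n$ involve fractions such as
$$
 (\l_2^n-\l_1^{kn})/(\l_2-\l_1^k),\qquad k=2,3,\dots,
$$
where $\l_1,\l_2$ are multipliers. Their denominators vanish on infinitely many resonant hypersurfaces. Example~\ref{ex:root} leaves open whether resonances of high order that involve no roots of unity can produce high multiplicities. We prove that they cannot.

\subsection{Definitions and terminology}
A formal subvariety $X$ is given by an ideal $I_X\subseteq\C[[x]]$, $x=(x_1,\dots,x_d)$, not necessarily radical. A formal self-map $g$ acts by $g^*f=f\circ g$, and
$$
 \mu(g^{-1}(X),Y)=\codim_\C\langle g^*I_X,I_Y\rangle\le+\infty .
$$
Holomorphic and smooth germs are included by passing to Taylor series.

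Let $P$ be a complex affine variety. An \emph{algebraic family} of series over $P$ is a series whose coefficients are regular functions on $P$. An algebraic family of self-maps is a $d$-tuple of such series without constant terms, with linear part invertible at every $p\in P$. An algebraic family of subvarieties is given by finitely many such series, which generate an ideal for each $p$.

The \emph{multipliers} of $F$ are the eigenvalues of its linear part. They generate a subgroup of $\C^*$. The number of roots of unity in this subgroup is finite; we call it the \emph{torsion} of $F$ and denote it by $q(F)$.

\subsection{Principal results}

\begin{Thm}\label{thm:main}
Let $F_1,\dots,F_r$ and $G_0,\dots,G_r$ be algebraic families of formal self-maps, and $X,Y$ algebraic families of formal subvarieties, all over the same variety $P$. For every $q$ there is a number $m$ with the following property. If $p\in P$ satisfies $q(F_{i,p})\le q$ for $i=1,\dots,r$, and
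$$
 g=G_{0,p}\circ F_{1,p}^{n_1}\circ G_{1,p}\circ\cdots\circ F_{r,p}^{n_r}\circ G_{r,p},\qquad n_1,\dots,n_r\in\Z,
$$
then
$$
 \mu(g^{-1}(X_p),Y_p)<+\infty\implies\mu(g^{-1}(X_p),Y_p)\le m .
$$
\end{Thm}

Nothing is assumed to commute. The main theorem of \cite{SY} is the case where the $F_i$, $X$ and $Y$ do not depend on $p$. Indeed, the coefficients of a product of finitely many fixed flows lie in a finitely generated algebra of quasipolynomials \cite[Lemma 5]{SY}, so these products belong to one algebraic family $G_r$.

\begin{Cor}\label{cor:poly}
There is a function $m(d,\ell,r,q)$ with the following property. Let $F_1,\dots,F_r$ be polynomial self-maps of $\C^d$ of degree $\le\ell$, fixing the origin, invertible there, and of torsion $\le q$. Let $X,Y$ be algebraic varieties of degree $\le\ell$. Then for $g=F_1^{n_1}\circ\cdots\circ F_r^{n_r}$, $n_i\in\Z$, every finite multiplicity $\mu(g^{-1}(X),Y)$ is at most $m(d,\ell,r,q)$.
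\end{Cor}

\begin{proof}
Such a variety is the zero set of at most $\binom{d+\ell}d$ polynomials of degree $\le\ell$. Passing to the radical ideals neither increases the multiplicity nor affects its finiteness. Take the coefficients of the maps and of the equations as parameters.
\end{proof}

\begin{Cor}
If the maps $F_i$ in Corollary~\ref{cor:poly} have real multipliers or rational coefficients, the bound depends only on $d,\ell,r$. If their coefficients are algebraic and generate a field of degree $\le D$, it depends only on $d,\ell,r,D$.
\end{Cor}

\begin{proof}
For real multipliers $q(F_i)\le2$. In the other cases the multipliers of $F_i$ lie in a number field of degree $\le D\,d!$, which has boundedly many roots of unity.
\end{proof}

To prove Theorem~\ref{thm:main}, we interpolate the iterates (\S\ref{sec:int}) and deform a resonant system into a nonresonant one (\S\ref{sec:dem}). The deformation exists if certain intersections with subtori are small enough (\S\ref{sec:rel}). Their smallness would follow from Zilber's conjecture on intersections with tori \cite{Zi}, which to our knowledge remains open; see \cite{DE}. We avoid the conjecture by means of a height estimate, Theorem~\ref{thm:height}, proved in the Appendix.

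That estimate is in the line of Habegger's bounded height theorem \cite{Ha}, from which we also take the use of Ax's theorem for real subspaces. Its proof follows the Vojta--Faltings method \cite{Fa,Re}, which Bays and Habegger \cite{BH} applied to points of a curve having a power on another curve. A proof of the abelian analogue of Zilber's conjecture has been announced in \cite{OAI}. We do not use it, and claim no priority for techniques that the two arguments may share.

\section{Interpolation of the iterates}\label{sec:int}

\subsection{The space of interpolation}
Write $n_i=q!\,n_i'+c_i$ with $0\le c_i<q!$. There are finitely many choices of the $c_i$, the factors $F_i^{c_i}$ can be absorbed in $G_i$, and $F_{i,p}^{q!}$ has torsion $1$. Hence \emph{it suffices to prove Theorem~\ref{thm:main} for $q=1$}. Replacing $P$ by a finite cover, we also assume that the multipliers of $F_i$ form a regular map $\l_i:P\to(\C^*)^d$.

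Put $N=rd$ and consider the variety
$$
 \mathscr P=P\times(\C^*)^N\times\C^r,\qquad z=(p,s,t),\quad s=(s_1,\dots,s_r),\quad s_i\in(\C^*)^d .
$$
A sublattice of $\Z^N=(\Z^d)^r$ is \emph{split} if it has the form $L=L_1\oplus\cdots\oplus L_r$ with $L_i\subseteq\Z^d$. The \emph{resonance lattice} $L(z)$ is the split lattice with $L_i(z)=\{\alpha:\l_i(p)^\alpha=1\}$. We call a point $z$
\begin{enumerate}
\item \emph{compatible}, if $s^\alpha=1$ for all $\alpha\in L(z)$;
\item \emph{admissible}, if $t\in\Z^r$, and $s_i=\l_i(p)^{t_i}$, $q(F_{i,p})=1$ for all $i$.
\end{enumerate}
An admissible point is compatible, and its lattice $L(z)$ is saturated in $\Z^N$.

The operator $A_i=F_{i,p}^*$ on the space of $k$-jets has the eigenvalues $\l_i^\alpha$, $\alpha\in\Z_+^d$, $|\alpha|\le k$. For a compatible $z$ put
\begin{equation}\label{R}
 R_i(z)=\varphi(A_i),\qquad \varphi(\zeta)=s_i^\alpha\,(\zeta/\l_i^\alpha)^{t_i}\quad\text{for $\zeta$ near }\l_i^\alpha ,
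\end{equation}
using the principal branch. Compatibility makes $\varphi$ well defined. These operators commute with truncation, so they act on $\C[[x]]$. Define $\mu(z)$ as the codimension of the ideal generated by $I_{Y_p}$ and by the images of the given generators of $I_{X_p}$ under
$$
 G_{r,p}^*\,R_r(z)\cdots G_{1,p}^*\,R_1(z)\,G_{0,p}^* .
$$
At an admissible point $R_i(z)=(F_{i,p}^{t_i})^*$. Our task is therefore to bound the finite values of $\mu$ at admissible points.

\subsection{Dependence on the point}
We use the fact that an ideal has codimension $\ge m$ if and only if the $m$-jets of its generators satisfy certain universal polynomial equations \cite[Lemma 3]{SY}.

For an irreducible closed subvariety $Z\subseteq\mathscr P$, let $L^0$ be the split lattice with $L^0_i=\{\alpha:\l_i^\alpha\equiv1\text{ on }Z\}$.

\begin{Lem}\label{lem:generic}
Suppose that for every $m$ the admissible points with $\mu\ge m$ are Zariski dense in $Z$. Then every $z\in Z$ with $L(z)=L^0$ is compatible and has $\mu(z)=+\infty$.
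\end{Lem}

\begin{proof}
By density, $s^\alpha\equiv1$ on $Z$ for $\alpha\in L^0$, which gives compatibility. Fix $m$. Let $Z_m\subseteq Z$ be the dense open set where, for $|\alpha|,|\beta|\le m$, the equality $\l_i^\alpha=\l_i^\beta$ holds only if $\alpha-\beta\in L_i^0$. On $Z_m$ the spectral projectors $\Pi_\alpha$ of $A_i$ on $m$-jets are regular, and \eqref{R} is the finite sum
$$
 R_i=\sum_{\alpha\bmod L_i^0}s_i^\alpha\sum_{l}\binom{t_i}{l}(\l_i^{-\alpha}A_i-1)^l\,\Pi_\alpha .
$$
So the equations expressing $\mu\ge m$ are regular on $Z_m$. They hold on a dense subset, hence everywhere on $Z_m$. A point with $L(z)=L^0$ lies in every $Z_m$.
\end{proof}

\begin{Lem}\label{lem:limit}
Let compatible points $z_\nu$ with $\mu(z_\nu)=+\infty$ converge to a compatible point $z$. Suppose that for every $i$ and $\alpha\in L_i(z)$,
\begin{equation}\label{log}
 \Log s_i^\alpha=t_i\Log\l_i^\alpha\qquad\text{at $z_\nu$, for all large }\nu ,
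\end{equation}
where $\Log$ is the principal branch. Then $\mu(z)=+\infty$.
\end{Lem}

\begin{proof}
Fix the order of jets and small disjoint discs around the eigenvalues of $A_i$ at $z$. On the disc around $\l_i^\alpha(z)$ consider the function $s_i^\alpha(\zeta/\l_i^\alpha)^{t_i}$, with $s,\l,t$ taken at $z_\nu$. By \eqref{log}, for large $\nu$ it is the same for all $\alpha$ belonging to this disc. It therefore computes $R_i(z_\nu)$, and it converges uniformly to the function that computes $R_i(z)$. By the Cauchy formula $R_i(z_\nu)\to R_i(z)$ on jets, and the conditions $\mu\ge m$ pass to the limit.
\end{proof}

\section{Multiplicative relations}\label{sec:rel}

\subsection{Sequences and heights}
Fix an ultrafilter on a set of indices $\iota$. Limits, the symbols $O$ and $o$, and the words ``almost all'' refer to it. A bounded integer depending on $\iota$ is identified with its value at almost all $\iota$. When we compute dimensions, a lattice is identified with its span.

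Let $\K$ be the field of families $(a_\iota)$, $a_\iota\in\Qb$, modulo equality almost everywhere. It contains $\Qb$ as the constant families. Let $h$ be the absolute logarithmic Weil height. The families with $h(a_\iota)=O(1)$ form an algebraically closed subfield $\K_b\supseteq\Qb$.

For $w\in(\K^*)^n$, the \emph{number of relations} of $w$ is the rank of the lattice of those $\gamma\in\Z^n$ for which $w_\iota^\gamma$ is a root of unity. The lattice itself may vary with $\iota$. In contrast, $w^\gamma\in\K$ always refers to a $\gamma$ independent of $\iota$.

\subsection{Consequences of Ax's theorem}
The next lemma is a form of the theorem of Ax \cite{Ax}, and we recall his argument.

\begin{Lem}\label{lem:ax}
Let $\Delta$ be a set of derivations of a field $\mathbb F$ of characteristic zero, with field of constants $C$. Let $\mathbb F_0\subseteq\mathbb F$ be finitely generated over $C$, and $\delta$ the dimension of the $\mathbb F$-span of the restrictions of $\Delta$ to $\mathbb F_0$. Let $x\in(\mathbb F_0^*)^n$, and let $E\subseteq C^n$ be a subspace such that the forms $\omega_\alpha=\sum\alpha_k\,\mathrm dx_k/x_k$, $\alpha\in E$, vanish on $\Delta$. If $U$ is the span of $\{\gamma\in\Z^n:x^\gamma\in C\}$, then
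$$
 \trdeg_C\mathbb F_0\ge\delta+\dim(E+U)/U .
$$
\end{Lem}

\begin{proof}
Let $\alpha$ run through a basis of a complement of $E\cap U$ in $E$. The forms $\omega_\alpha$ are closed and vanish on $\Delta$, so their Lie derivatives along $\Delta$ vanish. Differentiating a shortest $\mathbb F$-linear relation among them, with one coefficient equal to $1$, we see that its coefficients are constants. Then $\omega_\alpha=0$ for some $\alpha\in E\setminus U$. This is impossible: by \cite{Ax}, a relation $\sum c_k\,\mathrm du_k/u_k=0$ with $\Q$-independent constants $c_k$ forces all $u_k\in C$. So the forms are independent. They lie in the annihilator of $\Delta$, which has codimension $\delta$ in $\mathbb F\otimes\Omega_{\mathbb F_0/C}$.
\end{proof}

The following consequence is a variant of the weak form of Zilber's conjecture \cite{Zi}.

\begin{Lem}\label{lem:codim}
Let $\chi=(\chi_1,\dots,\chi_n)$ be invertible regular functions on an irreducible complex affine variety $Z$. Let $Q_\iota\subseteq Z$ be irreducible subvarieties, $z_\iota\in Q_\iota$, and $E_\iota\subseteq\Z^n$ lattices with $\chi^\gamma\equiv1$ on $Q_\iota$ for $\gamma\in E_\iota$. Let $U$ be the lattice of those $\gamma$ for which $\chi^\gamma$ is an algebraic constant on almost all $Q_\iota$. Then
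$$
 \codim Q\ge\td(U)+\dim(E+U)/U ,
$$
where $\td(U)$ is the transcendence degree over $\Qb$ of the elements $\chi^\gamma(z)\in\K$, $\gamma\in U$.
\end{Lem}

\begin{proof}
Let $Z$ be defined over $\Qb(b)$, where $b$ is a finite tuple of complex numbers of transcendence degree $\beta$. Let $\mathbb F$ be the ultraproduct of the fields $\C(Q_\iota)$, and let $\Delta$ consist of all families of $\Qb$-derivations. Its field of constants is $\K$. The generic points of the $Q_\iota$ give a point $y\in Z(\mathbb F)$. Apply Lemma~\ref{lem:ax} to $\mathbb F_0=\K(b,y)$, $x=\chi(y)$ and the $\K$-span of $E$.

For each $\iota$, the numbers $b$ and the coordinates on $Q_\iota$ have transcendence degree at least $\beta+\dim Q$ over $\Qb$. Thus $\delta\ge\beta+\dim Q$. On the other hand, $\Qb(b,y)$ has transcendence degree at most $\beta+\dim Z$ over $\Qb$, and it contains the elements $\chi^\gamma(y)=\chi^\gamma(z)\in\K$, $\gamma\in U$. Hence $\trdeg_\K\mathbb F_0\le\beta+\dim Z-\td(U)$.
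\end{proof}

\subsection{Counting relations}
Let $W\subseteq(\C^*)^n$ be irreducible, of positive dimension, and defined over $\Qb$. A subvariety $Q\subseteq W$ of positive dimension is \emph{torsion anomalous} if it lies in an algebraic subgroup whose codimension exceeds the codimension of $Q$ in $W$. Bombieri, Masser and Zannier \cite[Lemma 8.1]{BMZ} proved the following: \emph{outside the torsion anomalous subvarieties, $W$ has only finitely many algebraic points of height below a given bound that lie in algebraic subgroups of codimension $>\dim W$.}

\begin{Lem}\label{lem:bounded}
Let $w\in(\K_b^*)^n$, and suppose that no $w^\gamma$, $\gamma\ne0$, equals a root of unity from $\Qb$. Then the number of relations of $w$ is at most $\trdeg_\Qb\Qb(w)$.
\end{Lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $W$ be the locus of $w$ over $\Qb$. If $\dim W=0$, there are no relations. Suppose that $\dim W>0$ and that there are more than $\dim W$ relations. The family $w_\iota$ avoids any finite set almost everywhere, so almost all $w_\iota$ lie on torsion anomalous subvarieties $Q_\iota$. We obtain lattices $E_\iota$ as in Lemma~\ref{lem:codim} with $\dim E>\codim Q$, and that lemma gives $\dim(E\cap U)>\td(U)$. Moreover $\dim U<n$, since $\dim Q>0$. The point $(w^\gamma)$, with $\gamma$ in a basis of $U$, contradicts the induction hypothesis.
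\end{proof}

For unbounded heights we prove the following in the Appendix.

\begin{Thm}\label{thm:height}
Let $w\in(\K^*)^n$, let $n_0$ be the rank of $\{\gamma\in\Z^n:w^\gamma\in\K_b\}$, and let $e=\trdeg_{\K_b}\K_b(w)$. If $e\ge1$, the number of relations of $w$ is at most $n_0+e-1$.
\end{Thm}

\subsection{Resonant loci are small}
Let $Z\subseteq\mathscr P$ be an irreducible closed subvariety in which the admissible points are Zariski dense. Let $\T\subseteq\C^r$ be the Zariski closure of $t(Z)$; integer points are dense in it. For $\gamma=(\beta,\alpha)\in\Z^N\oplus\Z^N$ write $\chi^\gamma=\l^\beta s^\alpha$. Let $S\subseteq\C^{2N}$ be the span of those $\gamma$ for which $\chi^\gamma$ is a constant root of unity on $Z$. For a subspace $E\subseteq\C^{2N}$ put
$$
 [E]=\dim(E+S)/S .
$$
If $U\supseteq S$ is another subspace, then
\begin{equation}\label{add}
 [E]=[E\cap U]+\dim(E+U)/U .
\end{equation}

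A vector $t\in\C^r$ acts on $\C^N=(\C^d)^r$ by multiplying the $i$th block by $t_i$. Put $\Gamma_t=\{(-t\alpha,\alpha):\alpha\in\C^N\}$. At an admissible point, $\chi^\gamma=1$ for all integer $\gamma\in\Gamma_t$. For a split lattice $L$ define
$$
 \LL=(L\oplus L)\otimes\C,\qquad Z_L=\{z\in Z:\l^\alpha=s^\alpha=1\ \ \forall\alpha\in L\},\qquad
 \rho(L)=\max_{t\in\T}\,[\Gamma_t\cap\LL].
$$
The number $[\Gamma_t\cap\LL]$ is the rank of the map $\alpha\mapsto(-t\alpha,\alpha)\bmod S$ on $L\otimes\C$. So it equals $\rho(L)$ on a dense open subset of $\T$.

The next lemma is where the absence of torsion is essential.

\begin{Lem}\label{lem:gap}
If a split lattice $L$ is not contained in $L^0$, then $[\LL]>\rho(L)$.
\end{Lem}

\begin{proof}
Otherwise $\LL\subseteq\Gamma_t+S$ for $t$ in a dense open subset of $\T$. Take $\alpha\in L_i$ and an admissible point of $Z$ with $t$ in this subset. Both $\Gamma_t$ and $S$ are rational, and $(\alpha,0)\in\Gamma_t+S$. Hence $\l_i^\alpha$ is a root of unity at this point, and so equals $1$. Such points are dense, so $\alpha\in L_i^0$.
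\end{proof}

\begin{Prop}\label{prop:small}
There is a dense Zariski open set $Z^\circ\subseteq Z$ such that
$$
 \dim_zZ_L<\dim Z-\rho(L)
$$
for every admissible $z\in Z^\circ$ and every split lattice $L$ with $L^0\subsetneq L\subseteq L(z)$.
\end{Prop}

\begin{proof}
Suppose not. Index the offending pairs $(z_\iota,L_\iota)$ by $\iota$. The points $z_\iota$ are Zariski dense, so there is an ultrafilter for which they avoid each proper closed subset of $Z$ almost everywhere. Let $Q_\iota\ni z_\iota$ be a component of $Z_{L_\iota}$ of codimension at most $\rho=\rho(L)$. Lemma~\ref{lem:codim} gives a fixed rational subspace $U\supseteq S$ with
\begin{equation}\label{main-ineq}
 \rho\ge\td(U)+\dim(\LL+U)/U .
\end{equation}
Let $U_b\supseteq S$ be the span of the integer $\gamma\in U$ with $\chi^\gamma(z)\in\K_b$.

By the choice of the ultrafilter, $\chi^\gamma(z)$ is a root of unity from $\Qb$ only if $\gamma\in S$. Apply Lemma~\ref{lem:bounded} to the values of $\chi(z)$ on a basis of a complement of $S$ in the lattice of $U_b$. Both $\LL$ and $\Gamma_{t(z)}$ are spanned by relations of $\chi(z_\iota)$, so
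\begin{equation}\label{two}
 [\LL\cap U_b]\le\td(U_b),\qquad[\Gamma_{t(z)}\cap U_b]\le\td(U_b).
\end{equation}
If $U=U_b$, then \eqref{add}, \eqref{main-ineq} and \eqref{two} give $\rho\ge[\LL]$, contrary to Lemma~\ref{lem:gap}.

So $U\ne U_b$. Let $e\ge1$ be the transcendence degree over $\K_b$ of the elements $\chi^\gamma(z)$, $\gamma\in U$. Then
\begin{equation}\label{tower}
 \td(U)\ge\td(U_b)+e .
\end{equation}
We now replace the variable exponent $t(z_\iota)$ by a fixed one. The number
$$
 [\Gamma_t\cap U_b]=\dim(\Gamma_t\cap U_b)-\dim(\Gamma_t\cap S)
$$
is constant on a dense open set $\T^\circ\subseteq\T$, which contains almost all $t(z_\iota)$. The minors computing $[\Gamma_t\cap\LL]$ are polynomials in $t$ of bounded degree. There is a finite set of integer points of $\T^\circ$ such that a polynomial of that degree which vanishes on this set vanishes on $\T$. Hence there is a fixed integer point $\tau\in\T^\circ$ with $[\Gamma_\tau\cap\LL]=\rho$ for almost all $\iota$.

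Put $\Theta=\Gamma_\tau\cap U$, a fixed rational subspace. Let $w$ consist of the values of $\chi(z)$ on a basis of a complement of $\Theta\cap S$ in the lattice of $\Theta$. The point $w$ has at least $[\Theta\cap\LL]$ relations, and its transcendence degree over $\K_b$ is at most $e$. By \eqref{two}, its number $n_0$ satisfies
$$
 n_0=[\Gamma_\tau\cap U_b]=[\Gamma_{t(z)}\cap U_b]\le\td(U_b).
$$
If $w$ has transcendence degree $0$ over $\K_b$, it has $n_0$ coordinates and so at most $n_0$ relations. Otherwise Theorem~\ref{thm:height} applies. In both cases, by \eqref{tower},
$$
 [\Theta\cap\LL]\le\td(U_b)+e-1<\td(U).
$$
Finally, \eqref{add} for $E=\Gamma_\tau\cap\LL$ gives
$$
 \rho\le[\Theta\cap\LL]+\dim(\LL+U)/U<\td(U)+\dim(\LL+U)/U ,
$$
which contradicts \eqref{main-ineq}.
\end{proof}

\section{Demonstration and discussion}\label{sec:dem}

\subsection{Demonstration of Theorem~\ref{thm:main}}
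Suppose that the finite values of $\mu$ at admissible points are unbounded. Choose a minimal Zariski closed set $Z\subseteq\mathscr P$ on which they are still unbounded. Then $Z$ is irreducible, and for every $m$ the admissible points with $m\le\mu<+\infty$ are dense in it. So Lemma~\ref{lem:generic} and Proposition~\ref{prop:small} apply. Fix an admissible point $z\in Z^\circ$ such that $\mu(z)<+\infty$ and $t(z)$ is a smooth point of $\T$. Neighborhoods are now taken in the classical topology. We prove the following by induction on the rank of $L$.

\smallskip
\emph{Claim. For every saturated split lattice $L$ with $L^0\subseteq L\subseteq L(z)$, there is a neighborhood of $z$ in $Z$ in which $\mu=+\infty$ at all compatible points with resonance lattice $L$.}
\smallskip

For $L=L(z)$ this gives $\mu(z)=+\infty$, the desired contradiction. For $L=L^0$ the Claim follows from Lemma~\ref{lem:generic}. Let $L\ne L^0$ and $\rho=\rho(L)$.

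Near $z$ write $\l=\l(z)\mathrm e^{\xi}$ and $s=s(z)\mathrm e^{\eta}$, with $\xi,\eta$ holomorphic and zero at $z$. The vector $(\xi,\eta)$ annihilates $S$. It thus defines a holomorphic map $u$ from a neighborhood of $z$ in $Z$ to the space $W$ dual to $(\LL+S)/S$. Near $z$ we have $u^{-1}(0)=Z_L$.

For $t\in\T$ let $M_t\subseteq W$ be the annihilator of $\Gamma_t\cap\LL$. Over a dense open subset of $\T$ these subspaces form a vector bundle. Its closure $M\subseteq W\times\T$ is irreducible of codimension $\rho$ and contains $\{0\}\times\T$. Consider the analytic set
$$
 \Sigma=(u,t)^{-1}(M)\supseteq Z_L .
$$
At its points,
\begin{equation}\label{branch}
 \langle\alpha,\eta_i\rangle=t_i\langle\alpha,\xi_i\rangle\qquad\text{for all $i$ and }\alpha\in L_i .
\end{equation}
In a suitable small neighborhood, $\Sigma$ has finitely many irreducible components, all passing through $z$. Since $W\times\T$ is smooth at $(0,t(z))$, each of them has dimension at least $\dim Z-\rho$. By Proposition~\ref{prop:small}, none lies in $Z_L$.

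Let $\Sigma'$ be a component containing a point with resonance lattice $L$. Let $L'$ be the split lattice with
$$
 L_i'=\{\alpha:\l_i^\alpha\equiv1\text{ on }\Sigma'\}=\{\alpha\in L_i(z):\langle\alpha,\xi_i\rangle\equiv0\text{ on }\Sigma'\}.
$$
It is saturated, and $L^0\subseteq L'\subseteq L$. If $L'=L$, then \eqref{branch} would give $\Sigma'\subseteq Z_L$. So $L'$ has smaller rank than $L$. Outside countably many proper analytic subsets, the points of $\Sigma'$ have resonance lattice $L'$, and they are compatible by \eqref{branch}. By induction $\mu=+\infty$ at those of them that are close to $z$. One open neighborhood of $z$ serves for all the components $\Sigma'$.

Let $z'$ be a compatible point in this neighborhood with $L(z')=L$. It lies in $Z_L$, hence in some $\Sigma'$, and so is a limit of the points just described. For $\alpha\in L_i$ both $\langle\alpha,\xi_i\rangle$ and $\langle\alpha,\eta_i\rangle$ vanish at $z'$. Near $z'$ they are therefore the principal logarithms of $\l_i^\alpha$ and $s_i^\alpha$, and \eqref{branch} is the condition \eqref{log}. By Lemma~\ref{lem:limit}, $\mu(z')=+\infty$. This proves the Claim and the theorem.\qed

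\subsection{Necessity of the assumptions}
By Example~\ref{ex:root}, $m(2,2,1,q)\ge q+1$ for $q\ge2$, so the torsion cannot be omitted from Corollary~\ref{cor:poly}. Neither can the number $r$: the maps $x+x^2$ and $x+x^3$ have torsion $1$ and generate a group with fixed points of arbitrarily high finite multiplicity \cite[Example 4]{SY}.

Theorem~\ref{thm:main} allows flows of fixed vector fields. For variable fields and complex time the analogous uniformity fails.

\begin{Ex}
For an integer $k\ge1$, let $v=(x-x^2)\partial_x+(ky+x)\partial_y$. The function $u=x/(1-x)$ satisfies $vu=u$, and $x=u-u^2+u^3-\cdots$. Variation of constants gives
$$
 \mathrm e^{2\pi\mathrm iv}(x,y)=\bigl(x,\ y+2\pi\mathrm i\,(-1)^{k-1}u^k\bigr).
$$
So the line $\{y=0\}$ meets its preimage with multiplicity $k$, although $v$ is quadratic.
\end{Ex}

\subsection{Some open problems}
We have proved that $m(d,\ell,r,q)$ exists, but the proof gives no way to compute it. The request of \cite{SY} for an \emph{explicit} estimate therefore remains open. In particular, we do not know whether $m$ grows polynomially in $q$ when $d,\ell,r$ are fixed. One may also ask for the condition on the time and the spectrum that plays the role of bounded torsion for families of flows.

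\section*{Appendix. Points of unbounded height}

We prove Theorem~\ref{thm:height}. Sums over places $v$ are weighted so that $h(a)=\sum_v\log^+|a|_v$. The height of a polynomial or a tuple is its projective height. The letters $c,C$ denote positive constants independent of $\iota$. We use two classical results.

\smallskip
\emph{Siegel's lemma} \cite{BV}. Consider a homogeneous linear system over a number field $K$, with $\mathcal N$ unknowns and at most $\mathcal N/2$ equations, whose coefficients have joint height $\le A$. It has a nonzero solution of height $\le A+\log\mathcal N+c(K)$.

\smallskip
\emph{The product theorem} \cite[\S3]{Fa}, \cite{Ev}. Given $e_1,\dots,e_m\ge1$ and $\e>0$, there is $C$ with the following property. Let $d_j/d_{j+1}\ge C$ for $j<m$. Let $\Phi(y_1,\dots,y_m)\ne0$ be a polynomial over $\Qb$ of degree $\le d_j$ in the group $y_j$ of $e_j$ variables. Suppose that its Taylor coefficients at an algebraic point $\xi$ vanish for all multi-indices $\kappa$ with $\sum|\kappa_j|/d_j<\e$. Then for some $j$ there is a polynomial $\Psi(y_j)\ne0$ of degree $\le C$ with
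$$
 \Psi(\xi_j)=0,\qquad d_j\,h(\Psi)\le C\bigl(h(\Phi)+d_1+\cdots+d_m\bigr).
$$
(The cited theorems give a proper subvariety of the $j$th factor with such bounds on its degree and height; $\Psi$ is obtained from its Chow form.)

\subsection*{Scales of heights}
Assume that $w$ has at least $n_0+e$ relations. For $H=(H_\iota)\ge1$, the sets $\{\gamma:h(w^\gamma)=O(H)\}$ are saturated sublattices of $\Z^n$, and they form a finite chain. After a monomial change of coordinates we can thus write $w=(w_0,\dots,w_m)$, $w_j\in(\K^*)^{n_j}$, with scales
$$
 H_0=1,\qquad H_{j-1}=o(H_j),\qquad h(w_{jk})=O(H_j),
$$
such that $h(w_j^\gamma)$ has exact order $H_j$ whenever $j\ge1$ and $\gamma\ne0$.

For $j\ge1$, the elements of height $o(H_j)$ form an algebraically closed field $K_j\subset\K$. It contains $\K_b$ and the coordinates of $w_0,\dots,w_{j-1}$. Let $X_j$ be the locus of $w_j$ over $K_j$, and $e_j=\dim X_j$. Then $e_j\ge1$ and $\sum e_j\le e$.

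Take the real span of the relations of $w_\iota$, multiply the $j$th block of coordinates by $H_j$, and pass to the limit in the Grassmannian. Intersect the limit with the subspace where the block $j=0$ vanishes. We get $V\subseteq\bigoplus_{j\ge1}\R^{n_j}$ with $\dim V\ge\sum e_j$. Since $\sum_v\bigl|\log|w_{jk}|_v\bigr|=O(H_j)$, we have
\begin{equation}\label{null}
 \sum_v\Bigl|\sum_{j\ge1}\langle b_j,\log|w_j|_v\rangle/H_j\Bigr|=o(1)\qquad\text{for every }b\in V .
\end{equation}
From now on we discard $w_0$.

\subsection*{A nondegenerate quotient}
Call a rational subspace \emph{graded} if it has the form $U=\bigoplus U_j$, $U_j\subseteq\R^{n_j}$. Let $e(U)$ be the dimension of the image of $X=\prod X_j$ under the monomials from $U$. Choose a minimal nonzero graded $U$ with $\dim(V\cap U)\ge e(U)$. Replace each $w_j$ by its monomials from a basis of $U_j\cap\Z^{n_j}$, dropping the empty blocks, and replace $V$ by a subspace of $V\cap U$ of dimension $e(U)$. Keeping the notation, and writing now $e=\sum e_j$, we have \eqref{null}, $\dim V=e$, and
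\begin{equation}\label{minimal}
 \dim(V\cap U)<e(U)\qquad\text{for every nonzero proper graded }U .
\end{equation}

Each $X_j$ is defined over a countable algebraically closed subfield of $K_j$. Embedding these subfields in $\C$, we regard $X$ for the moment as a complex variety with coordinates $x_{jk}$. Put $\omega_b=\sum b_{jk}\,\mathrm dx_{jk}/x_{jk}$. Let $\rk V$ be the dimension of the $\C(X)$-span of the forms $\omega_b$, $b\in V$. Let $\cl V$ be the space of all real $b$ with $\omega_b$ in this span.

\emph{We claim that $\rk V=e$.} Let $\theta\in\R_{>0}^m$ act by multiplying the $j$th block by $\theta_j$. Since $X$ is a product, $\rk\theta V=\rk V$ and $\cl(\theta V)=\theta\cl V$. There are countably many rational subspaces. Hence the span of the rational vectors in $\cl(\theta V)$ is one and the same space $U$ for a Zariski dense set of $\theta$. For these $\theta$ we have $\theta^{-1}U\subseteq\cl V$. By density, every block component of a vector of $U$ lies in $\cl V$, and so in $\cl(\theta V)$. Thus $U$ is graded.

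Fix one such $\theta$. Apply Lemma~\ref{lem:ax} to $\mathbb F=\mathbb F_0=\C(X)$ and to the $\C$-derivations on which all $\omega_b$, $b\in\theta V$, vanish. Here $\delta=e-\rk V$, and the constant monomials are exactly those from $U$. We obtain
$$
 e-e(U)\ge(e-\rk V)+e-\dim(V\cap U).
$$
If $\rk V<e$, this gives $\dim(V\cap U)>e(U)$. Then $U$ is nonzero and proper, contrary to \eqref{minimal}. The claim follows.

Choose a smooth compactification of a smooth open subset of $X_j$, over the same countable field, whose boundary has simple normal crossings. Consider a point where $e_j$ boundary components meet, with local equations $\zeta=(\zeta_1,\dots,\zeta_{e_j})$. There each monomial $x_j^\gamma$ is a unit times $\zeta^{\nu_j(\gamma)}$, for a linear map $\nu_j:\Z^{n_j}\to\Z^{e_j}$.

A polyvector in $\bigwedge^{e_j}\C^{n_j}$ defines a logarithmic $e_j$-form on $X_j$. Its $e_j$-fold residue at such a point is the image of the polyvector under $\bigwedge^{e_j}\nu_j$. If all these residues vanish, so does the form. Indeed, its cohomology class then lies in the term $W_{2e_j-1}$ of the weight filtration. It also lies in $F^{e_j}\cap\overline{F^{e_j}}$, because the classes of $\mathrm dx_{jk}/(2\pi\mathrm i\,x_{jk})$ are integral. These subspaces meet in zero, and global logarithmic forms inject into cohomology \cite[\S3.2]{De}.

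By the claim, a basis of $V$ gives a nonzero $e$-form on $X$. Only the component of its polyvector in $\bigotimes_j\bigwedge^{e_j}\R^{n_j}$ contributes to this form. Applying the previous paragraph to each tensor factor, we find points on the factors for which
\begin{equation}\label{iso}
 \nu=\nu_1\oplus\cdots\oplus\nu_m:V\to\R^e\quad\text{is an isomorphism.}
\end{equation}
Monomials $x^\gamma$ with distinct values $\nu(\gamma)$ are linearly independent on $X$, since their expansions in $\zeta$ have distinct leading terms.

\subsection*{The auxiliary relation}
Choose a transcendence basis $y_j$ among the coordinates on $X_j$. Let $\vartheta_j$ be a primitive element of $K_j(X_j)$ over $K_j(y_j)$, with irreducible equation $f_j(y_j,\vartheta_j)=0$. In the basis of powers of $\vartheta_j$, the operators of multiplication by $x_{jk}^{\pm1}$ have matrices with a common denominator $a_j(y_j)$. The value $\xi_j$ of $y_j$ at $w_j$ is \emph{algebraically independent over $K_j$}. In particular $a_j$ and $\partial f_j/\partial\vartheta_j$ do not vanish at $w_j$.

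These data, together with the charts defining $\nu$, involve finitely many polynomials over the fields $K_j$. By \L o\'s's theorem they specialize, for almost all $\iota$, to data over $\Qb$ with the same properties. The degrees are fixed, and the coefficients in the $j$th block have height $o(H_j)$. We now work with these specializations. They and $w_\iota$ are defined over a number field $K_\iota$.

Take $B=B_\iota$ so large that $H_m$ and $c(K_\iota)$ are $o(B)$, and put $D_j=B/H_j$. Then $D_j\to\infty$, and $D_j=o(B)$ because $H_j\to\infty$.

For $b\in V$, $|b|\le1$, round the vector $(D_jb_j)_j$ to an integer vector $\beta$. By \eqref{iso}, the points $(D_j\nu_j(b_j))_j$ fill a body of volume $\ge c\prod D_j^{e_j}$, and each is at bounded distance from $\nu(\beta)$. So there is a set $\mathscr B$ of such $\beta$, with distinct values $\nu(\beta)$, whose cardinality is of exact order $\prod D_j^{e_j}$. Applying \eqref{null} to a basis of $V$, we get
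\begin{equation}\label{lowheight}
 \sum_v\max_{\beta\in\mathscr B}\log^+|w^\beta|_v\le o(B)+O(H_m)=o(B).
\end{equation}

Let $T$ be a positive integer, to be fixed shortly, and put $u=x_{11}^{\lfloor D_1/T\rfloor}$. Each monomial $u^lx^\beta$, $0\le l\le T$, $\beta\in\mathscr B$, is a product of at most $D_j'=\lceil3n_jD_j\rceil$ factors $x_{jk}^{\pm1}$ from the $j$th block. Put $a=\prod a_j^{D_j'}$. In the basis of products of powers of the $\vartheta_j$, multiplication by $a\,u^lx^\beta$ has a matrix whose entries are polynomials of degree $\le CD_j$ in $y_j$. At each place their coefficients are bounded by those of a product of $D_j'$ matrices from a fixed finite list for each $j$. So the joint height of all these coefficients and of $1$ is $\sum D_j'\cdot o(H_j)=o(B)$.

Consequently the identity
\begin{equation}\label{aux}
 \sum_{l=0}^Tu^lP_l=0\quad\text{on }X,\qquad P_l=\sum_{\beta\in\mathscr B}p_{l\beta}\,x^\beta ,
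\end{equation}
amounts to at most $C\prod D_j^{e_j}$ linear equations in $(T+1)|\mathscr B|$ unknowns, with $C$ independent of $T$. Fix $T$, independently of $\iota$, so that there are at least twice as many unknowns as equations. Siegel's lemma gives a nonzero solution of height $o(B)$. By the choice of $\mathscr B$, not all the functions $P_l$ vanish on $X$.

\subsection*{The order of vanishing}
The functions $y-\xi$ are local coordinates on $X$ at $w$. Let $P_{l,\kappa}$ be the Taylor coefficients of $P_l$. Choose $\kappa$ minimizing
$$
 \sigma=\sum_j|\kappa_j|/D_j
$$
among the multi-indices for which some $P_{l,\kappa}\ne0$. By minimality, \eqref{aux} gives $\sum_lu(w)^lP_{l,\kappa}=0$. Since $h(w_{11})$ has exact order $H_1$, it follows that
\begin{equation}\label{lower}
 cB\le h(u(w))\le h\bigl((P_{l,\kappa})_l\bigr)+O(1).
\end{equation}

To estimate the right hand side we use Eisenstein's bound. There are numbers $R_{jv}\ge1$ with $\sum_v\log R_{jv}=O(H_j)$ such that, for every multi-index $\kappa_j$, the $\kappa_j$th Taylor coefficient of each $(x_{jk}/w_{jk})^{\pm1}$ has absolute value at most $R_{jv}^{|\kappa_j|}$ at $v$.

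To see this, write $f_j=0$ as $\vartheta'=g(y_j-\xi_j,\vartheta')$, where $\vartheta'=\vartheta_j-\vartheta_j(w)$ and $g$ has neither a constant term nor a term $\mathrm{const}\cdot\vartheta'$. The polynomial $g$ has bounded degree, and its coefficients have height $O(H_j)$. The $\kappa_j$th coefficient of the solution is a polynomial of degree $<2|\kappa_j|$ in the coefficients of $g$. This polynomial has nonnegative integer coefficients with sum at most $C^{|\kappa_j|}$, as one sees by setting all coefficients of $g$ equal to $1$. Estimates of this form survive substitution into the expressions for $x_{jk}^{\pm1}$, whose denominators do not vanish at $w$.

Multiplying series, we bound the $\kappa$th coefficient of $x^\beta$ at $v$ by $|w^\beta|_v\prod_jR_{jv}^{|\kappa_j|}$, with an extra factor $2^{|\kappa|+e|\beta|}$ at the archimedean places. Now $\sum|\kappa_j|H_j=\sigma B$ and $|\beta|=o(B)$. Using \eqref{lowheight} and the height of the solution $(p_{l\beta})$, we obtain
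$$
 h\bigl((P_{l,\kappa})_l\bigr)\le o(B)+C\sigma B .
$$
Comparison with \eqref{lower} shows that $\sigma\ge c>0$ for almost all $\iota$.

Choose $l$ with $P_l\ne0$, and let $\Phi(y)$ be the determinant of multiplication by $aP_l$. It is a nonzero polynomial of height $o(B)$ and of degree at most $d_j=\lceil CD_j\rceil$ in $y_j$. By the Cayley--Hamilton theorem, $\Phi$ is the product of $P_l$ and a function regular at $w$. Hence its Taylor coefficients at $\xi$ vanish whenever $\sum|\kappa_j|/d_j<\e$, for some fixed $\e>0$.

Since $d_j/d_{j+1}\to\infty$, the product theorem applies. For some $j$, the same for almost all $\iota$, it gives a polynomial $\Psi\ne0$ of bounded degree with
$$
 \Psi(\xi_j)=0,\qquad h(\Psi)\le o(B)/d_j=o(H_j).
$$
Normalize one of its coefficients to be $1$. Then $\Psi$ has coefficients in $K_j$, which contradicts the algebraic independence of $\xi_j$ over $K_j$. Theorem~\ref{thm:height} is proved.\qed

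\end{document}
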